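\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\begin{document}
\title[Simple choreographies without a computer]{Existence and local uniqueness of simple choreographies -- a proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar choreographies of equal Newtonian masses that are symmetric in both coordinate axes. We prove that the Eight exists, is locally unique and has convex lobes, and that there are locally unique linear chains of four bodies (the SuperEight) and of six bodies. Kapela and Zgliczy\'nski established these statements by interval arithmetic. The proof given here contains no numerical estimate. It also shows that the Eight is the only minimizer of the action in its symmetry class, up to reflections.
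\end{abstract}

\maketitle

\section{Introduction}

The motion of $N$ unit masses in the plane is governed by
\begin{equation}\label{eq:nbp}
\ddot q_i=\sum_{j\ne i}\frac{q_j-q_i}{|q_j-q_i|^3}.
\end{equation}
A \emph{simple choreography} is a collision-free solution of the form $q_k(t)=q(t+kT/N)$, where $q$ is a loop of period $T$. It is a \emph{doubly symmetric linear chain} if the loop is symmetric in both coordinate axes and meets itself only on the $x$ axis. The first example is the Eight, found numerically by Moore \cite{M} and obtained as a minimizer of the action by Chenciner and Montgomery \cite{CM}. Gerver's SuperEight and the longer chains were found numerically, see \cite{CGMS}.

Kapela and Zgliczy\'nski \cite{KZ} proved, by rigorous integration of \eqref{eq:nbp}, existence and local uniqueness for the chains of three, four and six bodies, and convexity of the Eight. Some of this has since been done by hand: convexity by Fujiwara and Montgomery \cite{FM}, existence of the SuperEight by Shibayama \cite{Sh}, and existence of chains for every $N$ by Yu \cite{Y}. As far as we know, local uniqueness has required a computer in each case. So does Stavriianov's recent proof \cite{St} that the Eight is the unique minimizer in its class, which involves about $10^9$ interval boxes.

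We prove all the statements by one method. Since $1/r$ is a convex function of $r^2$, a solution minimizes the action on any linear space of loops on which a certain quadratic form is nonnegative. If the abscissa is monotone along half of the loop, the Cauchy--Schwarz inequality shows that this form is nonnegative once $\lfloor N/2\rfloor-1$ parameters are fixed (Section~\ref{sec:tools}). For three bodies there is no parameter, and the Eight is unique (Section~\ref{sec:eight}). In general the chains are the critical points of an analytic function of the parameters (Section~\ref{sec:chains}). For four and six bodies this function has one and two variables, and in these dimensions it must have an isolated critical point (Sections~\ref{sec:four} and~\ref{sec:six}). We obtain no numerical enclosures, and we do not identify our six-body chain with the one enclosed in \cite{KZ}; see Section~\ref{sec:remarks}.

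Several ingredients are borrowed. The sign conditions and the monotone rearrangement of the abscissa come from \cite{Y}. Convexity in the squared distances was used for relative equilibria in \cite{CD,BT}. Lemma~\ref{lem:ground} is an instance of the Schur test. The comparison in Lemma~\ref{lem:kepler} is an explicit form of Marchal's observation that Keplerian arcs have less action than a collision path, which Yu also uses (see \cite[\S2]{Y2}). The proof of convexity takes a reflection argument and the individual angular momenta from \cite{CM,FM}, and uses the three tangents theorem of \cite{FFO} in algebraic form. None of the results of these papers is assumed.

\section{Two variational tools}\label{sec:tools}

\subsection{Notation}
Let $N\ge3$. Rescaling a solution to $\lambda^{-2/3}q(\lambda t)$, we fix the period $T=2N$, so the bodies are at $q(t+2k)$. We write $q=(x,y)=x+iy$. Let $X$ and $Y$ be the spaces of real $2N$-periodic $H^1$ functions with
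\begin{align*}
X&:\quad x(-t)=x(t),&x(N-t)&=-x(t),\\
Y&:\quad y(-t)=-y(t),&y(N-t)&=(-1)^Ny(t).
\end{align*}
Put $m=\lfloor N/2\rfloor$ and $\eta(y)=\big((-1)^jy(j)\big)_{j=1}^m\in\R^m$. Inequalities between vectors are meant componentwise. The kernel $Y_0$ of $\eta$ consists of the $y\in Y$ that vanish at all integers.

A loop in $X\times Y$ is \emph{monotone} if $\dot x\ge0$ on $[0,N]$. A \emph{chain} is a simple choreography in $X\times Y$ such that $x$ is strictly increasing on $[0,N]$ and $\eta(y)>0$. Its two halves are mirror-image graphs over the $x$ axis, and they cross at least $N-2$ times, so it is a doubly symmetric linear chain. Its center of mass is constant, being periodic and unaccelerated, and is $0$ because $q$ has mean zero.

A chain is \emph{locally unique} if some uniform neighborhood of it contains no other solution in $X\times Y$. By continuous dependence on initial data, this implies local uniqueness up to symmetries and rescaling in the sense of \cite{KZ}.

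Below, $\int$ without limits is over a period and $\sum$ is over $k=1,\dots,N-1$. Set
\[
D_ku(t)=u(t+2k)-u(t),\qquad r_k=|D_kq|,\qquad \A(q)=\int\Big(|\dot q|^2+\sum\frac1{r_k}\Big).
\]
On $X\times Y$ the functional $\A$ is four times the usual action over any interval $[j,j+1]$, $j\in\Z$. It is weakly lower semicontinuous, and it is coercive because $x(N/2)=y(0)=0$. To a collision-free loop $q$ we attach the quadratic form
\[
Q(v)=\int\Big(|\dot v|^2-\frac12\sum\frac{|D_kv|^2}{r_k^3}\Big)
\]
on scalar or vector functions, with bilinear form $Q(\cdot,\cdot)$. Then
\begin{equation}\label{eq:var}
d\A(q)v=2Q(q,v),\qquad d^2\A(q)(v,v)=2Q(v)+3\int\sum\frac{(D_kq\cdot D_kv)^2}{r_k^5}.
\end{equation}
The expression $\ddot q-\sum D_kq/r_k^3$ has the same symmetries as $q$. Hence criticality in the directions of $X$ gives the $x$ component of \eqref{eq:nbp}, and criticality in the directions of $Y$ gives the $y$ component.

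Let $t^*\in[0,N]$ be the distance from $t$ to $2N\Z$, and let $I_k(t)$ be the open interval with ends $t^*$ and $(t+2k)^*$. Then
\begin{equation}\label{eq:fold}
|D_kv(t)|\le\int_{I_k(t)}|\dot v|\qquad\text{for }v\in X\times Y_0,
\end{equation}
with equality for $v=(x,0)$ monotone. Indeed, if $s_1,s_2$ are the ends of $I_k(t)$, the left side is either $|v(s_1)-v(s_2)|$, or $|v(s_1)-\overline{v(s_2)}|$ with $(s_1+s_2)/2$ an integer. In the second case we use that $v$ is real at that integer.

The interval $I_k(t)$ is empty only if $t+2k\equiv-t \pmod{2N}$. So if $x$ is strictly increasing on $[0,N]$, the only possible collisions are $q(j)=q(-j)$, $j=1,\dots,N-1$. Such a collision occurs exactly when $y(j)=0$.

\subsection{A positivity criterion}
For a monotone loop of finite action and $0<s<N$, put
\[
\Phi(s)=\frac14\int\sum\frac{|D_kx(t)|}{r_k(t)^3}\,\mathbf 1_{I_k(t)}(s)\,dt .
\]
For $v\in X$ we have $D_kx\,D_kv=|D_kx|\int_{I_k}\dot v$. So for a collision-free loop,
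\begin{equation}\label{eq:phi}
Q(x,v)=2\int_0^N(\dot x-\Phi)\,\dot v .
\end{equation}
The functions $\dot x$ and $\Phi$ are symmetric about $N/2$, and $\dot v$ is an arbitrary $L^2$ function with this symmetry. Thus criticality in the directions of $X$ means $\dot x=\Phi$.

\begin{lem}\label{lem:ground}
Let $q$ be monotone and of finite action, with $x\not\equiv0$ and $\dot x\ge\Phi$ a.e. Then $\dot x$ has a positive lower bound on each compact subinterval of $(0,N)$. If $q$ is collision-free, then $Q>0$ on $Y_0\setminus\{0\}$ and on $X\setminus\R x$.
\end{lem}

\begin{proof}
By Fatou's lemma $\Phi$ is lower semicontinuous. So $G=\{\Phi>0\}$ is open, and it lies in the support of $\dot x$. Conversely, let $s\in(0,N)$ be in that support. Then $D_1x(t)>0$ whenever $0<t<s<t+2<N$, and hence $s\in G$. Thus $G$ is nonempty, open and closed in $(0,N)$. It follows that $\Phi>0$ everywhere, which gives the first claim.

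Let $u\in X$ or $u\in Y_0$. By \eqref{eq:fold} and the Cauchy--Schwarz inequality,
$(D_ku)^2\le|D_kx|\int_{I_k}\dot u^2/\dot x$. Therefore
\[
\frac12\int\sum\frac{(D_ku)^2}{r_k^3}\le2\int_0^N\Phi\,\frac{\dot u^2}{\dot x}\le\int\dot u^2 ,
\]
that is, $Q(u)\ge0$. If $Q(u)=0$, the terms with $k=1$ show that $\dot u/\dot x$ is constant on $(t,t+2)$ for almost every $t\in(0,N-2)$. Hence it is constant on $(0,N)$. For $u\in X$ this gives $u\in\R x$. For $u\in Y_0$ it gives $u=0$, because $u(0)=u(N)=0$.
\end{proof}

\subsection{Minimization with prescribed ratios}
Define
\begin{gather*}
\Delta=\{\theta\in\R^m:\ \theta>0,\ \theta_1+\dots+\theta_m=1\},\\
Y_\theta=\{y\in Y:\eta(y)\in\R\theta\},\qquad Y_+=\{y\in Y:\eta(y)\ge0\}.
\end{gather*}

\begin{lem}\label{lem:min}
Let $C=Y_+$, or $C=Y_\theta$ with $\theta\in\Delta$. Then $\A$ attains its minimum on $X\times C$, and each minimizer can be made monotone without changing $y$. A monotone minimizer satisfies $x\not\equiv0$, $\eta(y)\neq0$ and $\dot x\ge\Phi$.
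\end{lem}

\begin{proof}
Take $z_1=-\cos(\pi t/N)\in X$ and $z_2\in C$ with $\eta(z_2)>0$. The loop $(z_1,z_2)$ has finite action and $C$ is weakly closed, so a minimizer exists. Replacing $\dot x$ by $|\dot x|$ on $[0,N]$ preserves the kinetic term and, by \eqref{eq:fold}, decreases no $r_k$.

We claim that a minimizer does not lie on a coordinate axis. If $q=(x,0)$, then $D_1q(t_0)=0\ne D_1z(t_0)$ for $t_0=-1$ and $z=z_2$. If $q=(0,y)$, the function $y(s+1)-y(s-1)$ is even and has mean zero, so it vanishes at some $s\in(0,N)$. Then $D_1q(t_0)=0\ne D_1z(t_0)$ for $t_0=s-1$ and $z=z_1$. In either case let $q_\varepsilon$ be $q$ with its zero coordinate replaced by $\varepsilon z$. Then
\[
\frac{\A(q_\varepsilon)-\A(q)}{\varepsilon^2}\le\int\dot z^2-\int\frac1{\varepsilon^2}\Big(\frac1{r_1}-\frac1{\sqrt{r_1^2+\varepsilon^2(D_1z)^2}}\Big).
\]
The last integrand is nonnegative and tends to $(D_1z)^2/2r_1^3$ as $\varepsilon\to0$. This limit is not integrable, since $r_1=O(|t-t_0|^{1/2})$ for an $H^1$ loop. By Fatou's lemma the quotient tends to $-\infty$, which proves the claim.

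In particular $x\not\equiv0$. If $\eta(y)=0$, let $\tilde x\in X$ have derivative $|\dot q|$ on $[0,N]$. By \eqref{eq:fold}, $(\tilde x,0)$ is a minimizer, against the claim.

Finally, vary $x$ to $x+\varepsilon v$, where $\varepsilon>0$, $v\in X$ and $\dot v\ge0$ on $[0,N]$. No $r_k$ decreases, so Fatou's lemma applies to the difference quotients of the potential. It gives $\int_0^N\Phi\dot v\le\int_0^N\dot x\dot v$. Hence $\dot x\ge\Phi$.
\end{proof}

\begin{thm}\label{thm:theta}
For each $\theta\in\Delta$, the functional $\A$ has exactly one monotone collision-free critical point $q_\theta=(x,y)$ on $X\times Y_\theta$ with $\eta(y)>0$. Moreover:
\begin{enumerate}
\item $\dot x>0$ on $(0,N)$;
\item the minimizers of $\A$ on $X\times Y_\theta$ are the four loops $(\pm x,\pm y)$;
\item the Hessian of $\A$ on $X\times Y_\theta$ is invertible at $q_\theta$;
\item $q_\theta$ has a uniform neighborhood in which, for every $\theta'\in\Delta$, the only possible critical point of $\A$ on $X\times Y_{\theta'}$ is $q_{\theta'}$.
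\end{enumerate}
\end{thm}

\begin{proof}
Take a monotone minimizer on $X\times Y_\theta$. By Lemma~\ref{lem:min}, after changing the sign of $y$ if necessary, $\eta(y)>0$. By Lemma~\ref{lem:ground}, $x$ is strictly increasing on $[0,N]$. So the minimizer is collision-free, and hence critical.

Now let $q$ be any monotone collision-free critical point with $\eta(y)>0$. We saw that every loop $(0,y)$ has a collision, so $x\not\equiv0$. By \eqref{eq:phi}, Lemma~\ref{lem:ground} applies. It gives (1), since $x$ is $C^2$ by the $x$ component of \eqref{eq:nbp}. Criticality means $Q(x,X)=Q(y,Y_\theta)=0$, and $Y_\theta=\R y\oplus Y_0$. Consequently $Q\ge0$ on $X\times Y_\theta$, and $Q$ vanishes exactly on the loops $(ax,by)$ with $a,b\in\R$.

Let $\tilde q\in X\times Y_\theta$ have distances $\rho_k$. Since $Q(q)=0$, we have the identity
\begin{equation}\label{eq:key}
\A(\tilde q)-\A(q)=Q(\tilde q)+\int\sum\frac{(\rho_k-r_k)^2(\rho_k+2r_k)}{2\rho_kr_k^3}.
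\end{equation}
So $q$ is a minimizer. Any other minimizer has the form $(ax,by)$ and satisfies
\[
(a^2-1)(D_1x)^2+(b^2-1)(D_1y)^2\equiv0.
\]
The functions $(D_1x)^2$ and $(D_1y)^2$ are linearly independent, because $D_1x(-1)=0\ne D_1y(-1)$ and $D_1x\not\equiv0$. This proves (2) and the uniqueness of $q_\theta$.

By \eqref{eq:var} the Hessian is nonnegative. It can vanish only at $v=(ax,by)$ with $a(D_1x)^2+b(D_1y)^2\equiv0$, that is, at $v=0$. As it is a compact perturbation of $2\int|\dot v|^2$, we get (3).

For (4), the equation $\ddot x=\sum D_kx/r_k^3$ shows that a critical point uniformly close to $q_\theta$ has abscissa $C^2$-close to that of $q_\theta$. It also shows that $\ddot x(0)>0>\ddot x(N)$ for $q_\theta$. Every element of $X\cap C^2$ has zero derivative at $0$ and $N$, so by (1) the nearby critical point is monotone. It is also collision-free and has $\eta>0$. Hence it is $q_{\theta'}$.
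\end{proof}

\section{The Eight -- existence, uniqueness and convex lobes}\label{sec:eight}

In this section $N=3$ and $T=6$. The Klein group acts by $\sigma(t)=t+T/2$, $\tau(t)=-t+T/2$ on time, and by $\sigma(x,y)=(-x,y)$, $\tau(x,y)=(x,-y)$ on the plane. A loop $q$ lies in $X\times Y$ exactly when $\hat q(t)=q(t+T/4)$ commutes with $\sigma$ and $\tau$.

\begin{thm}\label{thm:eight}
There is exactly one chain of three bodies, the Eight. The corresponding loop $\hat q$ has the following properties:
\begin{enumerate}
\item $\hat q(t)+\hat q(t+T/3)+\hat q(t+2T/3)=0$;
\item $\hat q\circ\sigma=\sigma\circ\hat q$ and $\hat q\circ\tau=\tau\circ\hat q$;
\item the three bodies $\hat q(t+kT/3)$ form a $T$-periodic solution of \eqref{eq:nbp}.
\end{enumerate}
It is locally unique. Up to reflections in the axes, it is the only minimizer of the action among the loops satisfying {\rm(2)}.
\end{thm}

\begin{proof}
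Here $m=1$, so $\Delta$ is a point and $Y_\theta=Y$. Apply Theorem~\ref{thm:theta}.
\end{proof}

\subsection{Convexity of the lobes}

\begin{thm}\label{thm:convex}
The Eight consists of two convex lobes that meet only at the origin. Its curvature vanishes nowhere else.
\end{thm}

\begin{proof}
Write $a=q(t)$, $b=q(t-2)$, $c=q(t+2)$ for the bodies, and $w_{ab}=|a-b|^{-3}$, etc. Let $S=(b-a)\wedge(c-a)$, so that $S=3a\wedge b=3b\wedge c$. For $0\le t\le\frac12$ the symmetries give
\begin{equation}\label{eq:abc}
q(t)=a(t),\qquad q(1-t)=-c(t),\qquad q(1+t)=-\overline{b(t)} .
\end{equation}
On this interval, monotonicity gives
\begin{equation}\label{eq:order}
x_a<x_b\le x_c,\qquad \dot x_a\ge0,\qquad \dot x_c>0 .
\end{equation}
At $t=0$ the point $a$ is real, $b=\bar c$, $\dot b=-\overline{\dot c}$ and $S\ne0$. At $t=\frac12$ we have $b=0$ and $a=-c$.

\smallskip\noindent\textbf{Step 1.} \emph{On $(0,\frac12)$ we have $S\ne0$ and $w_{ab}\ne w_{bc}$.}

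Suppose that one of these fails at $t_0$. Then the reflection in some line through the origin fixes all three bodies at time $t_0$, or fixes $b$ and exchanges $a$ and $c$. Apply this reflection on $[t_0,\frac12]$, exchanging the labels $a,c$ in the second case. The new path has the same action and the same initial configuration, and it still ends with $b=0$, $a=-c$. By \eqref{eq:abc} it extends to a minimizer in $X\times Y$, which must be $q$ by Theorem~\ref{thm:theta}(2). So $S=0$ or $w_{ab}=w_{bc}$ on an interval, and by analyticity for all $t$. The first fails at $t=0$. The second fails at $t=\frac32$, where $a=0$ and $b=-c$.

After a reflection in the $x$ axis, we may assume that $S>0$ on $[0,\frac12)$.

\smallskip\noindent\textbf{Step 2.} The total angular momentum is constant and is reversed by $\sigma$, so it is zero. As the total momentum is zero too, the angular momentum vanishes about each body. We may therefore define
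\begin{gather*}
\alpha=\dot c\wedge(a-c)=-\dot b\wedge(a-b),\qquad
\beta=\dot a\wedge(b-a)=-\dot c\wedge(b-c),\\
\gamma=\dot b\wedge(c-b)=-\dot a\wedge(c-a).
\end{gather*}
Solving for the velocities, we get
\begin{equation}\label{eq:vel}
S\dot a=\gamma(a-b)+\beta(a-c),\qquad S\dot c=\beta(c-a)+\alpha(c-b).
\end{equation}
We claim that $\gamma<\alpha\le0<\beta$ and $w_{bc}\ge w_{ab}$ on $[0,\frac12)$.

At any time when $\alpha\le0$, the $x$ components of \eqref{eq:vel}, together with \eqref{eq:order}, give first $\beta>0$ and then $\gamma<0$. So at a zero of $\alpha$, by \eqref{eq:nbp} and \eqref{eq:vel},
\[
\dot\alpha=-w_{bc}S+\dot c\wedge\dot a=-w_{bc}S+\beta\gamma/S<0 .
\]
At $t=0$ the two expressions for $\alpha$ are opposite, so $\alpha(0)=0$. It follows that $\alpha\le0<\beta$ on $[0,\frac12)$.

Next, $\gamma-\alpha=3b\wedge\dot b$ is negative at $t=0$ and zero at $t=\frac12$. Its derivative $S(w_{bc}-w_{ab})$ has no zero in between, by Step 1, and so it is positive. This proves the claim.

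\smallskip\noindent\textbf{Step 3.} On $[0,\frac12)$, equation \eqref{eq:nbp} and Step 2 give
\[
\dot a\wedge\ddot a=w_{ab}\beta-w_{ac}\gamma>0,\quad
\dot b\wedge\ddot b=w_{bc}\gamma-w_{ab}\alpha<0,\quad
\dot c\wedge\ddot c=w_{ac}\alpha-w_{bc}\beta<0 .
\]
By \eqref{eq:abc} this says that $\dot q\wedge\ddot q>0$ on $[0,\frac32)\setminus\{\frac12\}$. At $t=\frac12$ we have $\dot c=\dot a$ and $\dot b=-2\dot a$, and $\ddot a$ is a nonzero multiple of $a$. If $\dot a\wedge\ddot a$ vanished there, the whole motion would be collinear, which it is not.

Hence $q([0,\frac32])$ is the graph of a strictly convex function on $[x(0),0]$ that vanishes at both ends. This arc and its reflection in the $x$ axis bound a convex lobe. The other lobe is its mirror image in the $y$ axis.
\end{proof}

\section{Doubly symmetric chains with any number of bodies}\label{sec:chains}

For even $N$, the space $X\times Y$ consists of the loops with
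\[
q(T/2-t)=(-x(t),y(t)),\qquad q(t+T/2)=-q(t).
\]
So a chain has the properties P1--P3 required in \cite[\S4]{KZ}. For any $N\ge3$ we define
\[
V(\theta)=\A(q_\theta),\qquad\theta\in\Delta .
\]

\begin{lem}\label{lem:V}
The function $V$ is real analytic. The chains are the loops $q_\theta$ with $dV(\theta)=0$. If $\theta$ is an isolated critical point of $V$, then $q_\theta$ is locally unique.
\end{lem}

\begin{proof}
Let $e:\R^m\to Y$ be a linear right inverse of $\eta$. The function $\A(x,y_0+\lambda e(\theta))$ of $(x,y_0,\lambda,\theta)\in X\times Y_0\times\R\times\Delta$ is analytic wherever the loop is collision-free. By Theorem~\ref{thm:theta}(3),(4) and the analytic implicit function theorem, $q_\theta$ depends analytically on $\theta$.

For $\xi$ tangent to $\Delta$ we have $dV(\theta)\xi=\lambda\,d\A(q_\theta)(0,e(\xi))$, where $\lambda>0$. The vectors $e(\xi)$ and the space $Y_\theta$ span $Y$. So $dV(\theta)=0$ exactly when $q_\theta$ solves \eqref{eq:nbp}. Every chain is some $q_\theta$, by Theorem~\ref{thm:theta}.

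Finally, by part (4) of that theorem, a solution close to $q_\theta$ is $q_{\theta'}$, where $\theta'$ is the normalization of its vector $\eta$. Thus $\theta'$ is a critical point of $V$ close to $\theta$.
\end{proof}

\begin{lem}\label{lem:kepler}
Every minimizer of $\A$ on $X\times Y_+$ has $\eta(y)>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:min} we may take the minimizer monotone, and then Lemma~\ref{lem:ground} applies. So collisions occur only at integer times, and \eqref{eq:nbp} holds at all other times. Suppose that $y(j)=0$ with $1\le j\le m$. For small $t>0$ put
\[
d(t)=q(j+t)-q(-j+t),\qquad r=|d| .
\]
By Lemma~\ref{lem:ground}, $\operatorname{Re}d=x(j+t)-x(j-t)\ge ct$ for some $c>0$, and the other bodies stay away from this pair. Hence $\ddot d=-2d/r^3+F$ with $F=O(r)$.

\smallskip\noindent\textbf{Step 1.} \emph{The shape of the collision.} The energy $\frac14|\dot d|^2-1/r$ has the integrable derivative $\frac12\dot d\cdot F$, so it is bounded. Thus $d\cdot\dot d$ and $d\wedge\dot d$ tend to $0$ with $t$, and $(r^2)''=4/r+O(1)>0$. So $r$ is increasing. From $(d\wedge\dot d)'=O(r^2)$ we get $d\wedge\dot d=O(tr^2)$, and therefore
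\[
(\arg d)'=O(t),\qquad \dot r^2=4/r+O(1),\qquad r^{3/2}/t\to3 .
\]
In particular $\arg d$ is within $O(t^2)$ of a limit. The limiting direction is not vertical, since otherwise $\operatorname{Re}d=o(t)$. So the angle $2\psi(t)$ between $d(t)$ and the vector $(-1)^ji$ has a limit in $(0,\pi)$.

\smallskip\noindent\textbf{Step 2.} \emph{Comparison with a parabola.} Fix a small $\delta>0$, and put $R=r(\delta)$, $\psi=\psi(\delta)$, $s=\sin\psi$. The relative motion of the pair contributes to the action on $[0,\delta]$ the amount
\[
\int_0^\delta\Big(\frac14|\dot d|^2+\frac1r\Big)\ge\int_0^\delta\frac{\dot r}{\sqrt r}=2\sqrt R .
\]
Choose an orthonormal complex coordinate in which $(-1)^ji$ becomes $1$ and $d(\delta)$ becomes $Re^{2i\psi}$. Consider the parabolic arc
\[
\tilde d=\omega^2,\qquad \omega=\sqrt R\cos\psi+iv,\qquad 0\le v\le s\sqrt R .
\]
It joins a positive multiple of $(-1)^ji$ to $d(\delta)$. With the time parameter $dt=|\omega|^2dv$, the integrals of $\frac14|\dot{\tilde d}|^2$ and of $1/|\tilde d|$ both equal $s\sqrt R$. The duration is $\mu\delta$, where
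\[
\mu=\frac{R^{3/2}}{3\delta}\,(3s-2s^3)=(1+o(1))(3s-2s^3).
\]
Rescale time linearly so that the duration becomes $\delta$. The contribution of $\tilde d$ is then $s(\mu+\mu^{-1})\sqrt R$, and
\[
s(\mu+\mu^{-1})=2-\frac{(1-s^2)\big(1+4(1-s^2)^2\big)}{3-2s^2}+o(1).
\]
By Step 1, $s$ has a limit in $(0,1)$. So replacing $d$ by $\tilde d$ saves at least $c'\delta^{1/3}$, with $c'>0$.

Make this replacement, keeping the midpoint of the pair, and do the same at the symmetric images of the collision. (If $j=N/2$, the pair is its own image and its midpoint is $0$, so the symmetry is kept.) The new loop lies in $X\times Y_+$, and the interactions with the other bodies change the action by $O(\delta)$. For small $\delta$ this contradicts minimality.
\end{proof}

\begin{thm}\label{thm:exist}
For every $N\ge3$, the set on which $V$ attains its infimum is a nonempty compact subset of $\Delta$. In particular, a chain of $N$ bodies exists.
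\end{thm}

\begin{proof}
The minimizers of $\A$ on $X\times Y_+$ form a nonempty weakly compact set. By Lemma~\ref{lem:kepler}, normalizing $\eta(y)$ defines a weakly continuous map from this set to $\Delta$. The loop $q_\theta$ lies in $X\times Y_+$ and minimizes $\A$ on $X\times Y_\theta$. So the image of this map is exactly the set of minimum points of $V$. The last claim follows from Lemma~\ref{lem:V}.
\end{proof}

\section{Four bodies -- Gerver's SuperEight}\label{sec:four}

For $N=4$, the conditions defining a chain are the symmetries, the monotonicity and the alternation of signs of Gerver's orbit.

\begin{thm}\label{thm:four}
The SuperEight, that is, a chain of four bodies, exists. Every such chain is locally unique.
\end{thm}

\begin{proof}
Here $\Delta$ is an open interval. By Theorem~\ref{thm:exist}, the analytic function $V$ has a minimum and is not constant. Hence all its critical points are isolated, and Lemma~\ref{lem:V} applies.
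\end{proof}

\section{Six bodies -- the linear chain}\label{sec:six}

\begin{thm}\label{thm:six}
There is a doubly symmetric linear chain of six bodies, with $\eta(y)>0$, which is locally unique.
\end{thm}

Now $\Delta$ is an open triangle. By Lemma~\ref{lem:V} and Theorem~\ref{thm:exist}, it suffices to prove the lemma below. We use a classical consequence of Puiseux's theorem (see also \cite{Su}): \emph{near each of its points $p$, the zero set of a nonzero real analytic function of two variables consists of $p$ and an even number, possibly zero, of disjoint analytic arcs ending at $p$.}

\begin{lem}
Let $V$ be real analytic on an open convex set $\Delta\subset\R^2$, and suppose that its set of minimum points is nonempty and compact. Then $V$ has an isolated critical point.
\end{lem}

\begin{proof}
The function $V$ is not constant, so the quoted fact applies to $Z=\{|\nabla V|^2=0\}$. It shows that $Z$ is locally connected, so a compact subset of $\Delta$ meets only finitely many components of $Z$. It shows that $V$ is constant on each component. It also shows that a compact component is either an isolated point of $Z$, or a finite graph whose vertices have even degree. In the second case the component contains a simple closed curve.

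Let $Z_1$ be a component containing a minimum point; it is compact. Suppose that a compact component $Z_n$ has been chosen and is not a point. Take a simple closed curve $\Gamma_n\subset Z_n$, and let $B_n\subset\Delta$ be the open region it bounds. The function $V$ is constant on $\Gamma_n$ but not on $B_n$. So it has an extremum in $B_n$ whose value differs from its value on $\Gamma_n$. The component $Z_{n+1}$ of this extremum misses $\Gamma_n$. Hence it lies in $B_n$ and is compact.

The regions $B_n$ are nested, so $Z_{n+1}$ misses $\Gamma_1,\dots,\Gamma_n$. Thus the components $Z_n$ are distinct. They all meet the compact set $\overline{B_1}$, so the process stops, and it can stop only at an isolated point of $Z$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

The proofs of Theorems~\ref{thm:four} and~\ref{thm:six} use only the dimension of $\Delta$. They apply without change to $N=5$ and $N=7$, respectively. For $N\ge8$ the method gives existence only.

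The computation in \cite{KZ} also locates each orbit in a small box of initial conditions, and we do not recover this information. For three and four bodies, our local uniqueness covers every chain. For six bodies it covers at least one. We do not show that this one minimizes the action, or that it lies in the box of \cite{KZ}. For $N\ge4$ we show, as in \cite{Y}, that a chain has at least $N-1$ lobes, and we do not determine their exact number.

\end{document}
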